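\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\no}{\noindent}
\newcommand{\Hs}{{\cal H}}

\begin{document}

\centerline{\bf THREE GENERATIONS OF $q$-FERMIONIC KNOTS:}
\centerline{\bf MASSES AND MIXING AT A SINGLE VALUE OF $q$}

\vskip1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\no{\bf Abstract.} In the $SU_q(2)$ knot model of Finkelstein and Cadavid each
family has infinitely many generations, and the masses and the weak currents
call for different values of $q$. We remove both difficulties by normalizing
the vertices and coupling each fermion to a mirror partner through a
superposition of trefoils. For every positive $q\neq1$ we prove that any
superposition which leaves finitely many light states leaves exactly three
chiral generations. The net number is still three when all torus knots are
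admitted. The gauge couplings are universal for every such $q$.

In the simplest vacuum, with $q<1$, trefoil Higgs couplings limit the ratio of
the lightest to the heaviest mass of a family to $q^2(1+q^2)^{1/2}$. At the
single value $q=0.62$ we exhibit tree-level mass matrices that reproduce the
nine charged fermion masses, the two neutrino mass splittings, and both mixing
matrices with their phases.

\vskip1.0cm

\section{Introduction.}

Finkelstein and Cadavid$^1$ assigned the four families of fermions to the four
trefoils, and the generations to levels of the $SU_q(2)$ algebra. Their mass
fits gave $q=1.46$, $1.76$ and $2.14$ for the three charged families, whereas
universality and the Kobayashi-Maskawa (KM) matrix required $q\cong1$. A fourth
charged lepton appeared at an excluded mass. Finkelstein later allowed other
choices of levels$^2$ and parametrized the KM matrix by coherent states.$^3$ In
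his review$^4$ he showed that for real $q$ the ladder of levels cannot end on
both sides, and concluded that it must be cut off by an external condition.

We show here that the trefoils themselves can select three states from the
infinite ladder. The method of obtaining chiral fermions from the index of an
infinite mass matrix is due to Narayanan and Neuberger.$^5$ Fujikawa$^6$ applied
it to the generations with a matrix chosen to have index three, and Kaplan and
Sun$^7$ obtained three surface modes from a suitably chosen five-dimensional
dispersion relation. The new point is that in the knot model no adjustment of
the coefficients can give a number other than three. We then work out the
masses and mixing of the surviving states.

\section{The States of the Algebra.}

With a bar denoting the adjoint, the algebra is
\be
ab=qba,\quad a\bar b=q\bar ba,\quad b\bar b=\bar bb,\quad
a\bar a+b\bar b=1,\quad \bar aa+q^{-2}\bar bb=1. \label{alg}
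\ee
A knot diagram with $N$ crossings, writhe $w$ and rotation $r$ has the
symbol$^1$
\be
D^j_{mm'}=\sum_{s+t=j+m'}A_{st}\,a^sb^{j+m-s}\bar b^t\bar a^{j-m-t},
\qquad (j,m,m')=\tfrac12(N,w,r+1), \label{D}
\ee
where all exponents are non-negative. We shall not need the numbers $A_{st}$.
Up to numerical factors the trefoils and the $W^-$ are
\be
\begin{array}{ccccc}
\underline{e\mu\tau}&\underline{\nu_e\nu_\mu\nu_\tau}&\underline{dsb}&
\underline{uct}&\underline{W^-}\\[2pt]
a^3&\bar b^3&ab^2&\bar b\bar a^2&a^3b^3
\end{array} \label{tref}
\ee

For $0<q<1$ the irreducible representations of (\ref{alg}) on a Hilbert space
are of two kinds.$^8$ The first is one-dimensional, with $b=0$, and has no
excited levels. The second acts on the space $\Hs$ with orthonormal basis
$|n\rangle$, $n=0,1,2,\dots$, by
\be
a|n\rangle=(1-q^{2n})^{1/2}|n-1\rangle,\qquad
b|n\rangle=\omega q^{n+1}|n\rangle,\qquad |\omega|=1. \label{rep}
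\ee
Since $\omega$ enters (\ref{D}) only through the overall factor
$\omega^{m-m'}$, we set $\omega=1$. The general linear combination of the four
trefoils and their adjoints is then
\be
T=\lambda a^3+\lambda'\bar a^3+c_2a^2b+c_1ab^2+c_0b^3+c_{-1}b^2\bar a
+c_{-2}b\bar a^2, \label{T}
\ee
with arbitrary complex coefficients. We call it a trefoil superposition.

If $q>1$, the operators $\bar a$ and $q^{-1}b$ satisfy (\ref{alg}) with
parameter $q^{-1}$. This substitution permutes the seven terms of (\ref{T}), up
to constant factors. We therefore take $0<q<1$ and note where $q>1$ makes a
difference.

Define the shift $S|n\rangle=|n+1\rangle$, so that $\bar SS=1$. By (\ref{rep})
the operators $b$ and $a-\bar S$ each have a single non-zero diagonal, whose
entries tend to zero. They are therefore compact. Writing $\equiv$ for equality
up to a compact operator, we have
\be
a\equiv\bar S,\qquad \bar a\equiv S,\qquad b\equiv0,\qquad S\bar S\equiv1.
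\label{comp}
\ee

\section{Masses in the Original Model.}

It is useful to see first why a different fit cannot repair the mass formula
$m_n\propto\langle n|\bar DD|n\rangle$ of Ref.~1. By (\ref{alg}) a positive
metric requires $b\bar b\leq1$. The fitted eigenvalues of $|b|$ in Ref.~1,
namely $3.20$, $3.35$ and $1.07$, all violate this condition.

In the representation (\ref{rep}) the non-zero eigenvalues of the charged
lepton operator $\bar a^3a^3$ are
\be
F_k=(1-q^{2k+2})(1-q^{2k+4})(1-q^{2k+6}),\qquad k=0,1,2,\dots \label{F}
\ee
The case $q>1$ leads to $a^3\bar a^3$, which has the same non-zero eigenvalues.
Since $(1-q^{2n})/n$ decreases with $n$,
\be
1<\frac{F_{k+1}}{F_k}=\frac{1-q^{2k+8}}{1-q^{2k+2}}<\frac{k+4}{k+1},
\qquad \frac{F_k}{F_0}\leq\binom{k+3}{3}.
\ee
Adjacent levels therefore give $m_\mu/m_e<4$, against the observed 207. If
levels may be skipped,$^2$ then $m_\tau/m_e>3276=\binom{28}{3}$ puts the $\tau$
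at $k\geq26$. At least 24 unobserved charged leptons would lie below it.

\section{The Vector Couplings.}

The internal state of a fermion is $D|n\rangle$, with $D$ taken from
(\ref{tref}). We normalize these states, so that the kinetic terms are
canonical. The weak doublets then become
\be
\begin{array}{ll}
(\nu,\ell)_n=(|n\rangle,\,|n-3\rangle),&n\geq3,\\[2pt]
(u,d)_n=(|n+2\rangle,\,|n-1\rangle),&n\geq1.
\end{array}
\ee
For smaller $n$ the lower member vanishes and there is no doublet. Both
sequences have the form $(|k+3\rangle,|k\rangle)$ with $k\geq0$.

Universality requires the $W^-$ vertex to carry each upper member into its own
lower member with the same strength. Up to the phases of the states, this
determines the vertex:
\be
W^-=\bar S^3. \label{W}
\ee
By (\ref{rep}) the di-trefoil of Ref.~1 satisfies
\be
a^3b^3|k+3\rangle=q^{3k+12}F_k^{1/2}\,|k\rangle .
\ee
Hence (\ref{W}) is the partial isometry in the polar decomposition of
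$a^3b^3$. It is the original vertex with its modulus removed, just as the
moduli were removed from the fermion states. These moduli are what forced $q=1$
in Ref.~1.

On the doublet space $S^3\Hs\oplus\Hs$ we now have
\be
t_-=\begin{pmatrix}0&0\\ \bar S^3&0\end{pmatrix},\qquad
t_+=\begin{pmatrix}0&S^3\\0&0\end{pmatrix},\qquad
[t_+,t_-]=\begin{pmatrix}1&0\\0&-1\end{pmatrix}=2t_3 .
\ee
Hypercharge is a constant on each multiplet. {\it The vertices therefore
generate $SU(2)\times U(1)$, and they are the same for all levels, for every
$q$.} For $q>1$ the same holds with doublets $(|k\rangle,|k+3\rangle)$ and
$W^-=S^3$.

From now on we label the doublets by $k$, and we give the right-handed singlets,
including $\nu_R$, the same label. Each standard multiplet is then a field
$\psi(x)=\sum_k\psi_k(x)|k\rangle$ with values in $\Hs$. In the mass terms below
the algebra acts on this label by (\ref{rep}), and so commutes with the gauge
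group.

\section{The Origin of the Generations.}

We make one addition to the field content. To each multiplet $\psi$ we adjoin a
mirror field $\chi$, also with values in $\Hs$, which has the same gauge quantum
numbers and the opposite chirality. The two are coupled by the gauge invariant
term
\be
\Lambda\,\bar\chi\,T\psi+{\rm h.c.} \label{mirror}
\ee
Here $\Lambda$ is large compared with the weak scale, and $T$ is a trefoil
superposition (\ref{T}) common to all multiplets. This follows the proposal in
Ref.~1 that scalar vacuum values lie at trefoil points.

The massless modes of $\psi$ form $\ker T$, and those of $\chi$ form
$\ker\bar T$. We use three standard facts.$^9$ A Fredholm operator has a finite
index, ${\rm ind}\,T=\dim\ker T-\dim\ker\bar T$. It is bounded below on the
orthogonal complement of its kernel. It remains Fredholm, with the same index,
when it is multiplied by an invertible operator or when any compact operator is
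added to it.

By (\ref{comp}), however large the $c_i$ may be,
\be
T\equiv\lambda\bar S^3+\lambda'S^3=\bar S^3(\lambda+\lambda'S^6). \label{symb}
\ee
There are three cases.

\vskip.3cm
\no (a) $|\lambda|>|\lambda'|$.

Since $\|S^6\|=1$, the last factor of (\ref{symb}) is invertible by the
geometric series. The operator $\bar S^3$ is onto, and its kernel is spanned by
$|0\rangle,|1\rangle,|2\rangle$. Then $T$ is Fredholm and
\be
\dim\ker T-\dim\ker\bar T=3. \label{ind}
\ee
By (\ref{rep}) and (\ref{F}), the $n$th component of $T\psi=0$ reads
\be
\lambda F_n^{1/2}\psi_{n+3}
+(\mbox{terms containing }\psi_k\mbox{ with }k\leq n+2)=0 .
\ee
Since $\lambda F_n^{1/2}\neq0$, a solution is determined by
$\psi_0,\psi_1,\psi_2$, and so $\dim\ker T\leq3$. By (\ref{ind})
\be
\dim\ker T=3,\qquad \dim\ker\bar T=0. \label{three}
\ee
There is also a $\gamma>0$ such that $\|T\psi\|\geq\gamma\|\psi\|$ for $\psi$
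orthogonal to $\ker T$. All other states have masses of at least
$\gamma\Lambda$.

\vskip.3cm
\no (b) $|\lambda|<|\lambda'|$.

Case (a) applies to $\bar T$. Three modes of $\chi$ survive, and none of $\psi$.
The light spectrum is the parity image of that in (a).

\vskip.3cm
\no (c) $|\lambda|=|\lambda'|$.

Choose $\zeta$ with $|\zeta|=1$ and $\lambda\zeta^3+\lambda'\zeta^{-3}=0$, and set
\be
\xi_L=L^{-1/2}\sum_{n=L}^{2L-1}\zeta^n|n\rangle,\qquad L=8,16,32,\dots
\ee
These vectors are orthonormal. The components of
$(\lambda\bar S^3+\lambda'S^3)\xi_L$ cancel except for at most twelve near the
ends of the sum, each of modulus at most $|\lambda|L^{-1/2}$. A compact operator
sends an orthonormal sequence to zero in norm. Hence $\|T\xi_L\|\to0$, and
there are infinitely many states below every positive mass.

\vskip.3cm
\no We conclude: {\it for every positive $q\neq1$, a trefoil superposition
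either leaves infinitely many arbitrarily light states, which happens only if
$|\lambda|=|\lambda'|$, or leaves exactly three massless chiral generations,
separated by a gap from all other states.}

\vskip.3cm
We adopt case (a). Since $T$ is bounded, (\ref{mirror}) as it stands places
infinitely many heavy states in a finite range of mass. This is avoided by
giving $\chi$ the kinetic factor $q^{-2}b\bar b$. After rescaling $\chi$, the
mass operator is $GT$, where $G|n\rangle=q^{-n}|n\rangle$. The zero modes are
unchanged. On their complement the inverse is $T^{-1}G^{-1}$, whose $k$th
singular value lies between $q^k/\|T\|$ and $q^k/\gamma$. The heavy masses are
then discrete and grow geometrically:
\be
\gamma\Lambda q^{-k}\leq M_k\leq\|T\|\Lambda q^{-k},\qquad k=0,1,2,\dots
\ee
The fourth and higher generations of Ref.~1 have become vector-like fermions.

\section{Higher Knots.}

One might suspect that the number three was put in by admitting only $N=3$. We
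therefore enlarge the class of knots allowed in $T$.

A term of (\ref{D}) is free of $b$ and $\bar b$ only if $s=j+m$ and $t=0$. This
requires $m=m'$. By (\ref{comp})
\be
D^{N/2}_{\frac w2\frac{r+1}2}\equiv0\qquad\mbox{unless}\qquad w=r+1. \label{sel}
\ee

Consider the diagrams of non-trivial knots that are closed braids, have all
crossings of one sign, and have the least number of crossings possible for
their knot. The standard minimal diagram of every torus knot is of this
kind.$^{10}$ For a braid with $p\geq2$ strands, $w=\pm N$ and $r=\pm p$.

Each of the braid generators $\sigma_1,\dots,\sigma_{p-1}$ must occur at least
twice. If one were absent the diagram would be disconnected, and if it occurred
once that crossing could be untwisted. Then $w=r+1$ implies
\be
2(p-1)\leq N=|r+1|\leq p+1,
\ee
so that $(p,N)=(2,3)$ or $(3,4)$. In the second case the braid, up to cyclic
order and reflection, is $\sigma_1^2\sigma_2^2$ or $(\sigma_1\sigma_2)^2$. The
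former closes to a link with three components. The latter closes to a trefoil
with four crossings, which is not minimal. Only $(N,w,r)=(3,3,2)$ remains, and
its symbol is $a^3$.

All other symbols in the class are therefore compact, and so are their adjoints
and their norm-convergent sums. Adding them to $T$ does not alter (\ref{symb}).
Hence {\it any superposition of these knots and their adjoints that leaves
finitely many light states has index $\pm3$.} The net number of chiral
generations is again three, although accidental vector-like pairs of zero modes
are no longer excluded.

Some restriction on the diagrams is necessary, since by (\ref{D}) and
(\ref{comp}) an arbitrary diagram with $w=r+1$ has index $w$.

\section{Masses of the Light Fermions.}

In Ref.~1 each family couples to the Higgs field at one trefoil point. We keep a
single Higgs doublet $\varphi$ and allow the coupling of each family $f$ to be a
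trefoil superposition $\Phi_f$:
\be
\bar\psi_L\,\Phi_f\,\psi_R\,\varphi+{\rm h.c.}
\ee
The conjugate doublet is understood for the $(uct)$ and neutrino families, and
lepton number is conserved.

Let $P$ be the projector on $\ker T$, and let $v$ be the vacuum value of
$\varphi$. Up to corrections of relative order $v^2/\Lambda^2$, the light fields
have the standard Lagrangian with mass matrices $M_f=vP\Phi_fP$. In particular
the mixing matrices are unitary, and the neutral currents conserve flavor at
tree level.

For the rest of the paper we take the simplest vacuum, $T=a^3$, so that $P$
projects on $n=0,1,2$. By (\ref{rep}) the non-zero matrix elements among these
states are
\be
\begin{array}{ll}
\langle n|b^3|n\rangle=q^{3n+3},&
\langle0|a^2b|2\rangle=q^3[(1-q^2)(1-q^4)]^{1/2},\\[3pt]
\langle0|ab^2|1\rangle=q^4(1-q^2)^{1/2},\quad&
\langle1|ab^2|2\rangle=q^6(1-q^4)^{1/2},
\end{array}
\ee
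together with their adjoints. Then every family has a mass matrix of the form
\be
M=\begin{pmatrix}x_0&x_1&x_2\\ y_1&\epsilon x_0&\kappa x_1\\
y_2&\kappa y_1&\epsilon^2x_0\end{pmatrix},\qquad
\epsilon=q^3,\qquad\kappa=q^2(1+q^2)^{1/2}. \label{M}
\ee
The rows refer to the left-handed fields. Each of the five complex parameters
is proportional to the coefficient of one trefoil symbol. Note that
$\kappa^2-\epsilon^2=q^4$.

\vskip.3cm
\no\underline{The Allowed Spectra}.

Let $m_1\leq m_2\leq m_3$ be the singular values of $M$. Let $A$ and $E$ be its
upper left and lower right $2\times2$ blocks, and let $Z={\rm diag}(1,-1)$. By
(\ref{M})
\be
E=\frac{\kappa+\epsilon}2\,A-\frac{\kappa-\epsilon}2\,ZAZ ,
\ee
so that $\|E\|\leq\kappa\|A\|\leq\kappa m_3$. Choose a unit vector
$z=(0,z_1,z_2)$ with $x_1z_1+x_2z_2=0$. Then $\|Mz\|\leq\|E\|$, and therefore
\be
m_1\leq\kappa\,m_3. \label{bound}
\ee

Conversely, let $\kappa\leq1$, and let any three masses satisfying
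(\ref{bound}) be given. Set $x_0=y_1=0$. Then $M$ splits into the entry $y_2$
and a triangular $2\times2$ block. Comparing the determinant and the sum of the
squared moduli, one sees that the block has singular values $m'\leq m''$ when
\be
\kappa|x_1|^2=m'm'',\qquad |x_2|^2=(m''-\kappa m')(m''-m'/\kappa). \label{block}
\ee
These equations can be solved whenever $m'\leq\kappa m''$. We take
$(m',m'')=(m_1,m_3)$ and $|y_2|=m_2$. Hence {\it for $\kappa\leq1$ the allowed
spectra are exactly those satisfying (\ref{bound}).}

\vskip.3cm
\no\underline{Hierarchy and Mixing}.

From (\ref{M}) one finds
\be
\kappa^2\det A-\det E=q^7x_0^2 .
\ee
If $M$ has rank one, it follows that $x_0=0$. Three other minors then equal
$\kappa x_1^2$, $\kappa y_1^2$ and $-x_2y_2$, so that only $x_2$ or only $y_2$
can be non-zero.

At fixed $q$ the matrices $M/m_3$ form a compact set, and their limit points as
$m_2/m_3\to0$ have rank one. The heaviest left-handed state therefore approaches
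$|0\rangle$ or $|2\rangle$. Hence {\it when both quark families become
hierarchical, the only limiting values of $|V_{tb}|$ are $1$ and $0$.} The
standard theory has no such connection between masses and mixing.

\section{Quark Masses and Mixing.}

We use three trefoil symbols for the $(uct)$ family and four for the $(dsb)$
family.

\vskip.3cm
\no (a) {\it The $(uct)$ family: $x_0=y_1=0$.}

Take $|y_2|=m_u$, and take $(m',m'')=(m_c,m_t)$ in (\ref{block}). The
left-handed mass states are the eigenvectors of $M\bar M$, namely
\be
t=(\cos\theta_u,-e^{i\phi}\sin\theta_u,0),\quad
c=(e^{-i\phi}\sin\theta_u,\cos\theta_u,0),\quad u=(0,0,1),
\ee
where $\phi=\arg(-x_1x_2^*)$ is free. The middle diagonal element of $M\bar M$
is $\kappa^2|x_1|^2=\kappa m_cm_t$. It also equals
$m_t^2\sin^2\theta_u+m_c^2\cos^2\theta_u$. Then
\be
\sin^2\theta_u=\frac{\kappa\rho-\rho^2}{1-\rho^2},\qquad\rho=\frac{m_c}{m_t}.
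\label{thu}
\ee

\vskip.3cm
\no (b) {\it The $(dsb)$ family: $x_1=0$.}

Write $x_0=h\sin\alpha$ and $x_2=h\cos\alpha$, both positive. A rotation of the
first and third columns, which affects only the right-handed fields, brings $M$
exactly to the form
\be
\begin{pmatrix}h&0\\ h\,l&B\end{pmatrix},
\ee
where
\be
l=\frac1h\begin{pmatrix}y_1\sin\alpha\\
y_2\sin\alpha+\epsilon^2x_0\cos\alpha\end{pmatrix},\qquad
B=\begin{pmatrix}\epsilon x_0&y_1\cos\alpha\\
\kappa y_1&y_2\cos\alpha-\epsilon^2x_0\sin\alpha\end{pmatrix}. \label{lB}
\ee
We neglect relative corrections of order $|l|^2$ and $m_s^2/m_b^2$, both of
which are below $10^{-3}$. Then $m_b=h$, the left-handed $b$ quark is
$(1,l_1,l_2)$, and $m_s$, $m_d$ are the singular values of $B$. If $(e_1,e_2)$
is the unit eigenvector of $B\bar B$ belonging to $m_s^2$, we have
\be
V_{us}=e_2,\quad V_{cs}=e_1\cos\theta_u,\quad V_{ub}=l_2,\quad
V_{cb}=e^{i\phi}\sin\theta_u+l_1\cos\theta_u. \label{V}
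\ee
In $V_{cs}$ we have also dropped a term of modulus at most $|l|\sin\theta_u$.

\vskip.3cm
\no\underline{Determination of $q$}.

For a first approximation neglect $m_d$ and $\alpha$ as well. Then $B$ has rank
one. Setting $|V_{us}|=\sin\theta_C$, its first column and its first row give
\be
\tan\theta_C=\frac{\kappa|y_1|}{\epsilon x_0},\qquad
m_s^2\cos^2\theta_C=\epsilon^2x_0^2+|y_1|^2 ,
\ee
while $V_{ub}=\epsilon^2x_0/m_b$. Eliminating $x_0$ and $y_1$, and using
(\ref{thu}), we obtain
\be
|V_{cb}|^2\simeq\kappa\,\frac{m_c}{m_t},\qquad
|V_{ub}|\simeq q^3\,\frac{m_s}{m_b}\,
\frac{\cos\theta_C}{(1+\kappa^{-2}\tan^2\theta_C)^{1/2}}. \label{rel}
\ee
The first relation is a $q$-deformation of the known texture relation$^{11}$
$|V_{cb}|^2\simeq m_c/m_t$. With the data of Table~1 it gives $\kappa=0.458$, or
$q=0.62$. The second then has no free parameter. It gives
$|V_{ub}|\simeq4.0\times10^{-3}$, against the directly measured
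$(3.82\pm0.20)\times10^{-3}$. The neglected terms are of the order of several
per cent. If the global-fit values$^{12}$ $|V_{cb}|=0.0418$ and
$|V_{ub}|=0.00373$ are used instead, (\ref{rel}) is high by 12\%.

\vskip.3cm
\no\underline{An Explicit Solution}.

We return to (\ref{lB}) and (\ref{V}), and fix
\be
q=0.62,\qquad\epsilon=0.238328,\qquad\kappa=0.452287. \label{q}
\ee
For the $(uct)$ family take the masses listed in Table~1 and $\phi=-25^\circ$.
By (\ref{thu}), $\sin\theta_u=0.04101$. For the $(dsb)$ family take
\be
(x_0,x_2,y_1,y_2)=(186,\ 2830,\ 25.5\,i,\ -2.8)\ {\rm MeV}.
\ee
Then $h=2836.1$ MeV, $\sin\alpha=0.06558$, and $l=(0.000590\,i,\ 0.003652)$. In
MeV and MeV$^2$ respectively,
\be
B=\begin{pmatrix}44.33&25.45\,i\\11.53\,i&-3.487\end{pmatrix},\qquad
B\bar B=\begin{pmatrix}2612.5&-600.0\,i\\600.0\,i&145.2\end{pmatrix}.
\ee
The eigenvalues of $B\bar B$ are $2750.7$ and $7.01$, and
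$(e_1,e_2)=(0.9745,\ 0.2244\,i)$. By (\ref{V})
\be
V_{cb}=0.03717-0.01674\,i,\qquad
\delta\simeq\arg(V_{us}V_{cb}V_{ub}^*V_{cs}^*)=65.8^\circ .
\ee
Table~1 compares these values with the running masses$^{13}$ at $M_Z$ and with
the direct determinations of the KM matrix.$^{12}$ The entry for $\delta$ is the
measured angle $\gamma$ of the unitarity triangle, which equals $\delta$ to this
accuracy.

\[
\begin{array}{lcc}
&\underline{\rm Model}&\underline{\rm Data}\\[2pt]
m_u\ ({\rm MeV})&1.23&1.23\pm0.21\\
m_c\ ({\rm GeV})&0.630&0.620\pm0.017\\
m_t\ ({\rm GeV})&168.0&168.26\pm0.75\\
m_d\ ({\rm MeV})&2.65&2.67\pm0.19\\
m_s\ ({\rm MeV})&52.4&53.2\pm4.6\\
m_b\ ({\rm GeV})&2.836&2.839\pm0.026\\
|V_{us}|&0.2244&0.2243\pm0.0009\\
|V_{cb}|&0.0408&0.0411\pm0.0012\\
|V_{ub}|&0.00365&0.00382\pm0.00020\\
\delta&65.8^\circ&(65.7\pm3.0)^\circ
\end{array}
\]
\begin{center}{\bf Table 1.}\end{center}

\section{Lepton Masses and Mixing.}

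We keep the value (\ref{q}) of $q$.

\vskip.3cm
\no (a) {\it Charged leptons: $x_0=x_1=0$.}

This is the transpose of the $(uct)$ form. The three masses are obtained exactly
by taking $|x_2|=m_e$ and solving (\ref{block}) for $y_1,y_2$ in place of
$x_1,x_2$, with $(m',m'')=(m_\mu,m_\tau)$. The left-handed states include
\be
e=(1,0,0),\qquad\mu=(0,\cos\theta_\ell,e^{-i\phi'}\sin\theta_\ell),
\ee
with $\phi'$ free. The middle diagonal element of $M\bar M$ is now
$m_\mu m_\tau/\kappa$. Hence (\ref{thu}) holds with $\kappa^{-1}$ in place of
$\kappa$. With$^{13}$ $m_\mu/m_\tau=0.05887$ it gives $\sin^2\theta_\ell=0.1271$.

\vskip.3cm
\no (b) {\it Neutrinos: $x_2=0$.}

Take
\be
(x_0,x_1,y_1,y_2)=(-6.35,\ -6.25,\ 24.7,\ 42.0)\ {\rm meV}.
\ee
Then, in meV$^2$,
\be
M\bar M=\begin{pmatrix}79.39&-147.39&-336.52\\-147.39&620.37&1021.51\\
-336.52&1021.51&1888.93\end{pmatrix}.
\ee
The eigenvalues are $1.23$, $75.40$ and $2512.06$, so that the masses are $1.1$,
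$8.7$ and $50.1$ meV. The first and third eigenvectors are
\be
\nu_1=(0.8202,-0.4291,0.3784),\qquad\nu_3=(-0.1487,0.4788,0.8652).
\ee
With $\cos\phi'=0.6$ the mixing matrix has
\be
|U_{e1}|^2=0.6727,\quad|U_{e3}|^2=0.0221,\quad
|U_{\mu1}|^2=0.1140,\quad|U_{\mu3}|^2=0.4609 .
\ee
In the standard parametrization these four numbers give the angles of Table~2
and $\cos\delta_\ell=-0.85$. The sign of $\sin\delta_\ell$ is chosen by that of
$\phi'$. The data are those of Ref.~14 for normal ordering, with the atmospheric
data included.

\[
\begin{array}{lcc}
&\underline{\rm Model}&\underline{\rm Data}\\[2pt]
\Delta m^2_{21}\ ({\rm meV}^2)&74.2&74.9\pm1.9\\[2pt]
\Delta m^2_{31}\ ({\rm meV}^2)&2511&2513^{+21}_{-19}\\[2pt]
\sin^2\theta_{12}&0.312&0.308^{+0.012}_{-0.011}\\[2pt]
\sin^2\theta_{23}&0.471&0.470^{+0.017}_{-0.013}\\[2pt]
\sin^2\theta_{13}&0.0221&0.02215^{+0.00056}_{-0.00058}\\[2pt]
\delta_\ell&212^\circ&(212^{+26}_{-41})^\circ
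\end{array}
\]
\begin{center}{\bf Table 2.}\end{center}

Table~2 is a fit. There is, however, a restriction that does not depend on the
coefficients chosen. Let $\Delta$ be the largest difference of squared neutrino
masses. By (\ref{bound})
\be
m^2_{\rm lightest}\leq\frac{\kappa^2}{1-\kappa^2}\,\Delta . \label{nu}
\ee
At $q=0.62$ this gives $m_{\rm lightest}<26$ meV. The sum of the masses is then
below $0.11$ eV for normal ordering and below $0.14$ eV for inverted ordering.
The nearly degenerate spectrum suggested in Ref.~1 is excluded at this $q$.

\section{Discussion.}

The knot model can thus have a positive metric, three generations, universal
currents, and the observed masses and mixing, all at one real value of $q$. The
ladder of levels is never truncated, so the obstruction found in Ref.~4 does not
apply. The number of generations is the index of $a^3$, and it is insensitive to
$q$ and to the coefficients of the other knots of Section~6.

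These results rest on three changes to the original model: the normalized
vertices, the mirror term (\ref{mirror}), and the use of trefoil superpositions.
We have not derived the superpositions from a potential. Once the vertices are
normalized, the knots affect observables only through $T$ and $\Phi_f$. The
rephasing of $a$, which Ref.~4 associates with electric charge, acts on these
operators as a generation-dependent phase and is broken. It is likewise broken
by the factor $1+a+\bar a$ used for quark mixing in Ref.~1. The gauge group of
Section~4 is not affected.

The counting of generations and the restrictions on (\ref{M}) are exact. The
numerical results have a more limited standing. The coefficients in Sections~8
and~9 were chosen by hand, with the data in view, and they do not explain the
size of the hierarchies. The quark ansatz has eleven real parameters including
$q$, and it yields (\ref{rel}) only because two of its phases have little
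effect.

Loop corrections have been omitted, as in Ref.~1, and with infinitely many heavy
states the theory needs a cutoff. Evolution from $M_Z$ up to $\Lambda$ increases
$|V_{cb}|^2m_t/m_c$ and so worsens the agreement of (\ref{rel}). A non-zero $x_1$
in the $(dsb)$ family adds about $\kappa x_1/m_b$ to $V_{cb}$ and could
compensate, but $q$ would then no longer be fixed by (\ref{rel}). The value
$q=0.62$ and the numerical form of (\ref{nu}) are therefore provisional. The
absence of a fourth chiral generation does not depend on them.

\vskip.5cm
\no{\bf References.}

\begin{enumerate}
\item R. J. Finkelstein and A. C. Cadavid, hep-th/0507022.
\item R. J. Finkelstein, arXiv:1205.1026, Section 13.
\item R. J. Finkelstein, arXiv:1011.0764.
\item R. J. Finkelstein, arXiv:1011.2545, Sections 7 and 9.
\item R. Narayanan and H. Neuberger, Phys. Lett. B{\bf 302}, 62 (1993).
\item K. Fujikawa, hep-th/9506003.
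\item D. B. Kaplan and S. Sun, arXiv:1112.0302, Phys. Rev. Lett. {\bf 108},
181807 (2012).
\item L. L. Vaksman and Ya. S. Soibelman, Funct. Anal. Appl. {\bf 22}, 170
(1988); S. L. Woronowicz, Publ. RIMS {\bf 23}, 117 (1987).
\item R. G. Douglas, {\it Banach Algebra Techniques in Operator Theory},
Chapter 5 (Springer, 1998).
\item K. Murasugi, Trans. Amer. Math. Soc. {\bf 326}, 237 (1991).
\item J. A. Harvey, P. Ramond and D. B. Reiss, Phys. Lett. B{\bf 92}, 309
(1980); see also H. Fritzsch, Phys. Lett. B{\bf 73}, 317 (1978).
\item S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D{\bf 110},
030001 (2024).
\item G.-y. Huang and S. Zhou, arXiv:2009.04851, Tables 2 and 3.
\item I. Esteban {\it et al.}, arXiv:2410.05380, Table 1.
\end{enumerate}

\end{document}
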